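\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\m{\mathfrak{m}}

\title{Why are quartic double solids with few nodes irrational?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov, Przyjalkowski and Shramov
that no nodal quartic double solid with six or fewer nodes is rational.
The main step is a substitution in a binary quadratic form that removes the
nodes one at a time, whatever their position. It also gives a short proof of
rationality for eleven or more nodes.
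\end{abstract}

\sloppy

\maketitle

\section{Introduction}
\label{section:intro}

Let $S\subset\P^3$ be a quartic surface whose singular locus consists of
$k\geqslant 0$ nodes. The double cover $X\to\P^3$ branched over $S$ is called a
\emph{nodal quartic double solid}. The classical tool for proving its
irrationality is the intermediate Jacobian of Clemens and Griffiths~\cite{CG}.
It was applied by Tikhomirov~\cite{Tikhomirov} and Voisin~\cite{Voisin} for
$k=0$, by Beauville~\cite{Beauville} for $k=1$, by Debarre~\cite{Debarre} for
$k\leqslant 4$ and for general quartics with $k=5$, and by Varley~\cite{Varley}
for Weddle quartics, which have $k=6$. Cheltsov, Przyjalkowski and Shramov
removed all generality assumptions.

\begin{theorem}[{\cite[Theorem~1.2]{CPS}}]
\label{theorem:main}
If $k\leqslant 6$, then $X$ is not rational.
\end{theorem}

They project from a node to obtain a conic bundle over $\P^2$, replace it by a
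standard conic bundle over a weak del Pezzo surface, and apply Shokurov's
theorem on Prym varieties. Most of the work goes into the second step. It
requires a classification of the singularities of the discriminant sextic, and
then a separate birational construction for each of three types of fibers,
built from Atiyah flops, a pagoda, and a Francia antiflip \cite[\S\S3--4]{CPS}.
To see that the result is standard, they use a factoriality theorem
from~\cite{HongPark,Cheltsov}.

Recently Cavenaghi, Katzarkov, Pomerleano and Zhang~\cite{CKPZ} proved
irrationality of all $\Q$-factorial nodal quartic double solids. Their argument
rests on Gromov--Witten theory and the blow up formula for quantum cohomology,
and it takes the standard conic bundle of~\cite{CPS} as an input.

The purpose of this paper is to give a short proof of
Theorem~\ref{theorem:main}. We keep the outline of~\cite{CPS}, but we modify the
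equation of the conic bundle rather than the threefold. This equation is locally
$$
w^2=az^2+2bzt+ct^2,
$$
where $a$, $b$, $c$ are functions on the base. If there is a node at $w=z=0$
over a point $\xi$, then $b$ vanishes at $\xi$, and $c$ vanishes there to order
at least two. Blow up $\xi$, and let $e=0$ be a local equation of the
exceptional curve. We will see that the substitution
\begin{equation}
\label{eq:substitution}
(a,\,b,\,c)\longmapsto\big(a,\ b/e,\ c/e^2\big)
\end{equation}
always lowers the number of nodes by one and creates no worse singularities.
This replaces the classification and all three constructions. The factoriality
theorem is replaced by the theorems of B\'ezout and Clifford, and the case
analysis of reducible discriminants in \cite[\S5]{CPS} by one inequality.

We use no result of~\cite{CPS}. Besides textbook material, the proof of
Theorem~\ref{theorem:main} quotes the general facts stated in
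Section~\ref{section:Prym}, and the irrationality of smooth cubic threefolds and
of smooth quartic double solids. All of these are used in~\cite{CPS} as well.

The same substitution gives the companion result, which is obtained
in~\cite{CPS} from a factoriality criterion of Clemens and the classification
of extremal contractions of threefolds.

\begin{theorem}[{\cite[Theorem~1.3]{CPS}}]
\label{theorem:eleven}
If $k\geqslant 11$, then $X$ is rational.
\end{theorem}

\medskip

Here is the plan. Section~\ref{section:Prym} lists the results that we quote.
Section~\ref{section:forms} studies the substitution~\eqref{eq:substitution},
and Section~\ref{section:solids} applies it to $X$.
Theorems~\ref{theorem:main} and~\ref{theorem:eleven} are proved in
Sections~\ref{section:irrational} and~\ref{section:rational}, respectively.

\medskip

{\bf Notation and conventions.} We work over $\mathbb{C}$. A \emph{node} is an
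ordinary double point. A \emph{nodal} variety has no other singularities, and
may be smooth. Curves may be reducible. For a vector bundle $\E$, we write
$\P(\E)$ for the bundle of lines in $\E$. Abelian varieties and their products
are taken with their principal polarizations.

\section{Conic bundles and Prym varieties}
\label{section:Prym}

Let $\widetilde{\Gamma}$ be a connected nodal curve with an involution that
fixes the nodes and no other points, and preserves both branches at each node.
The quotient map $\widetilde{\Gamma}\to\Gamma$ is called a \emph{Beauville
cover}. It has a principally polarized Prym variety
$\mathrm{Prym}(\widetilde{\Gamma}/\Gamma)$.

A conic bundle $V\to U$ over a surface is \emph{standard} if $V$ and $U$ are
smooth and projective, and the preimage of every irreducible curve is
irreducible. Its singular fibers lie over the \emph{discriminant curve}
$\Delta$, and the lines in these fibers are parametrized by a double cover
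$\widetilde{\Delta}\to\Delta$.

\begin{theorem}[{\cite[Corollary~3.26]{CG}, \cite[Chapitre~II]{Beauville}; see
also \cite[\S7]{Prokhorov}}]
\label{theorem:CG}
Let $V\to U$ be a standard conic bundle over a rational surface whose
discriminant curve $\Delta$ is non-empty and connected. Then
$\widetilde{\Delta}\to\Delta$ is a Beauville cover, and
$\mathrm{Prym}(\widetilde{\Delta}/\Delta)$ is the intermediate Jacobian of $V$.
If $V$ is rational, this is a product of Jacobians of smooth curves.
\end{theorem}

Call a connected nodal curve \emph{hyperelliptic} (respectively,
\emph{trigonal}) if it has a morphism to $\P^1$ whose general fiber consists of
two (respectively, three) points. Call it \emph{quasitrigonal} if it is obtained
by identifying two smooth points of a hyperelliptic curve.

\begin{theorem}[{\cite[Main Theorem]{Shokurov}}]
\label{theorem:Shokurov}
Let $\widetilde{\Gamma}\to\Gamma$ be a Beauville cover such that
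\begin{itemize}
\item[(S)] whenever $\Gamma$ is a union of two curves without common components,
these curves meet in at least four points.
\end{itemize}
If $\mathrm{Prym}(\widetilde{\Gamma}/\Gamma)$ is a product of Jacobians of
smooth curves, then $\Gamma$ is hyperelliptic, trigonal, quasitrigonal, or a
plane quintic.
\end{theorem}

\begin{remark}
\label{remark:bridge}
Let $\widetilde{\Gamma}\to\Gamma$ be a Beauville cover, and let $R\cong\P^1$ be
a component of $\Gamma$ that meets the rest of $\Gamma$ in exactly two points.
Delete $R$ and identify these points, and do the same with the preimage of $R$.
The result is a Beauville cover with the same Prym variety, see
\cite[Corollary~3.16 and Remark~3.17]{Shokurov}.
\end{remark}

We also need the anticanonical model of a weak del Pezzo surface.

\begin{theorem}[{\cite{Demazure}, \cite[\S4]{HidakaWatanabe}}]
\label{theorem:del-Pezzo}
Let $U$ be a smooth projective rational surface with $-K_U$ nef and
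$d=K_U^2\geqslant 4$. Then $|-K_U|$ defines a morphism
$\varphi\colon U\to\P^d$. The irreducible curves $R$ with $K_U\cdot R=0$ are
smooth, rational, and finite in number, and $\varphi$ is an embedding away from
them. The surface $\varphi(U)$ is an intersection of quadrics, and every member
of $|-2K_U|$ is the pull-back of a quadric.
\end{theorem}

\section{From nodal to smooth conic bundles}
\label{section:forms}

Let $\E$ be a vector bundle of rank two on a smooth projective surface $U$, and
let $q\in H^0(U,\mathrm{Sym}^2\E^\vee)$ be a non-zero quadratic form. In a local
frame we write
$$
q=az^2+2bzt+ct^2.
$$
Consider the hypersurfaces
$$
S_q=\{q=0\}\subset\P(\E),\qquad V_q=\{w^2=q\}\subset\P(\E\oplus\O_U).
$$
The threefold $V_q$ is a double cover of $\P(\E)$ branched over $S_q$, so it is
smooth if $S_q$ is smooth. It is also a conic bundle over $U$. Its discriminant
$\Delta_q$ is the zero scheme of the section $b^2-ac$ of $(\det\E)^{-2}$. Over a
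point of $\Delta_q$ with $a\neq 0$, the fiber consists of the two lines
\begin{equation}
\label{eq:lines}
w=\pm(az+bt)/\sqrt{a}.
\end{equation}
A component of $\Delta_q$ is called \emph{split} if its preimage in $V_q$ is
reducible, that is, if $\widetilde{\Delta}_q\to\Delta_q$ is trivial over its
generic point.

Near a point $\xi\in U$ we use analytic coordinates $x,y$ centered at $\xi$. We
put $\m=(x,y)$, and denote by $a_i$, $b_i$, $c_i$ the homogeneous parts of
degree $i$ of $a$, $b$, $c$. The following lemma and its corollary are well
known, cf.~\cite[Chapitre~I]{Beauville}.

\begin{lemma}
\label{lemma:smooth}
Suppose that $S_q$ is smooth. Then $\Delta_q$ is reduced and nodal. The cover
$\widetilde{\Delta}_q\to\Delta_q$ is \'etale over the smooth points, and is
ramified on both branches at every node.
\end{lemma}

\begin{proof}
If $q$ has rank one at $\xi$, then $q=z^2+ct^2$ in a suitable analytic frame.
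Smoothness of $S_q$ gives $c_1\neq 0$. So $\Delta_q$ is smooth at $\xi$, and the
lines over it are $w=\pm z$.

If $q$ vanishes at $\xi$, write $q\equiv xf+yg\bmod\m^2$, where $f$ and $g$ are
binary quadratic forms. They have no common root since $S_q$ is smooth, so the
pencil that they span is spanned by two squares. After linear changes of
coordinates we have $q\equiv xz^2+yt^2\bmod\m^2$. Then $b^2-ac\equiv
-xy\bmod\m^3$, and $\xi$ is a node. The function $a$ is a local parameter on one
branch, and $c$ is a local parameter on the other. Now use~\eqref{eq:lines} and
its analogue for $c$.
\end{proof}

\begin{corollary}
\label{corollary:parity}
Suppose that $S_q$ is smooth.
\begin{itemize}
\item[(i)] If $\Delta_q=A+B$ with $A$ and $B$ effective, then $A\cdot B$ is even.
\item[(ii)] A split component is a smooth connected component of $\Delta_q$.
\item[(iii)] A connected component of $\Delta_q$ isomorphic to $\P^1$ is split.
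\end{itemize}
\end{corollary}

\begin{proof}
The induced double cover of the normalization of $A$ has two branch points for
every node of $A$, one for every point of $A\cap B$, and no others. The number
of branch points is even, and it is zero if the cover is trivial. This gives (i)
and (ii). Assertion (iii) holds because $\P^1$ is simply connected.
\end{proof}

We come to the main step. The modification below is an elementary transformation
of a vector bundle. Elementary transformations are a familiar tool in the
construction of standard models, cf.~\cite{Sarkisov}. The point here is that a
single one removes a node, whatever the fiber through this node looks like.

\begin{lemma}
\label{lemma:key}
Suppose that $S_q$ is nodal and has $n\geqslant 1$ nodes. Let $\xi\in U$ be the
image of a node $P$, and let $\sigma\colon U'\to U$ be the blow up of $\xi$,
with exceptional curve $Z$. Then there is a vector bundle $\E'$ on $U'$ with a
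quadratic form $q'$ such that $(\E',q')=\sigma^*(\E,q)$ away from $Z$, and
\begin{itemize}
\item[(i)] $\Delta_{q'}=\sigma^*\Delta_q-2Z$, and $\Delta_{q'}$ does not
contain $Z$;
\item[(ii)] the surface $S_{q'}$ is nodal and has $n-1$ nodes.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the frame so that $P$ is the point $[z:t]=[0:1]$ over $\xi$. If $S_q$ has
other singular points over $\xi$, we also arrange that $Q=[1:0]$ is one of them.
Since $P$ is a node, we have $b\in\m$ and $c\in\m^2$, and the ternary form
\begin{equation}
\label{eq:cone}
a_0z^2+2b_1(x,y)z+c_2(x,y)
\end{equation}
is non-degenerate.

Let $\E'\subset\sigma^*\E\otimes\O_{U'}(Z)$ consist of the sections whose polar
part along $Z$ lies in the line $P\subset\E_\xi$. If $v_1,v_2$ is our frame and
$e$ is a local equation of $Z$, then $v_1,v_2/e$ is a frame of $\E'$. In this
frame $\sigma^*q$ becomes
$$
q'=az^2+2\,\frac{b}{e}\,zu+\frac{c}{e^2}\,u^2,
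$$
where $u=et$. The coefficients are regular, and the discriminant is
$(b^2-ac)/e^2$. Non-degeneracy of~\eqref{eq:cone} gives $b_1^2-a_0c_2\neq 0$,
which proves~(i).

To prove (ii), we compare the singular points of $S_{q'}$ over $Z$ with the
singular points of $S_q$ over $\xi$. In the chart $y=xs$, with $e=x$, we have
$$
q'\vert_Z=a_0z^2+2b_1(1,s)zu+c_2(1,s)u^2.
$$
For $u=1$ this is an affine equation of the smooth conic defined
by~\eqref{eq:cone}, and the same holds in the other chart. Hence every singular
point of $S_{q'}$ over $Z$ has $u=0$. If $a_0\neq 0$, then $S_{q'}$ has no
points with $u=0$ over $Z$, and $P$ is the only point of $S_q$ over $\xi$. So
(ii) holds in this case.

Suppose that $a_0=0$. Then $b_1\neq 0$ by~\eqref{eq:cone}, and we may take
$y=b$. A point $[1:t]$ over $\xi$ is singular on $S_q$ exactly when the linear
form $a_1+2ty$ is zero. Thus $S_q$ has a singular point other than $P$ over
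$\xi$ if and only if $a_1(1,0)=0$. Such a point is unique, so it is $Q$, and
then $a_1=0$.

Now put $z=1$ in $q'$. The derivative $\partial q'/\partial u$ at $u=0$ equals
$2y/e$. On $Z$ it vanishes only at the origin of the chart $y=xs$. So the only
possible singular point of $S_{q'}$ over $Z$ is the point $Q'$ given by
$x=s=u=0$, near which
$$
q'=a(x,xs)+2su+\frac{c(x,xs)}{x^2}\,u^2.
$$
The linear part of this function is $a_1(1,0)x$. Therefore $Q'$ is singular if
and only if $Q$ is. When they are singular, the quadratic parts of the
equations at $Q$ and $Q'$ are
$$
a_2(x,y)+2yt\qquad\text{and}\qquad a_2(1,0)x^2+2su+c_2(1,0)u^2.
$$
Each of these forms is non-degenerate if and only if $a_2(1,0)\neq 0$. As $Q$ is
a node, so is~$Q'$.
\end{proof}

\section{Quartic double solids as conic bundles}
\label{section:solids}

Let $X$ be a nodal quartic double solid with $k\geqslant 1$ nodes, given by
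$w^2=F$. Choose coordinates $[x_0:x_1:x_2:z]$ on $\P^3$ so that $O=[0:0:0:1]$ is
a node of $S$. Then
$$
F=f_2z^2+2f_3z+f_4,
$$
where $f_i$ is a form of degree $i$ in $x_0,x_1,x_2$, and $f_2$ has rank three.
Let $C\subset\P^2$ be the sextic $f_3^2-f_2f_4=0$.

\begin{proposition}
\label{proposition:model}
There is a composition $\varrho\colon U\to\P^2$ of $k-1$ blow ups of points, and
a quadratic form $q$ on a rank two bundle over $U$, such that $S_q$ is smooth
and $V=V_q$ is birational to $X$ over $\P^2$. The curve $\Delta=\Delta_q$ is the
proper transform of $C$, each blow up is centered at a point of multiplicity two
on the current transform of $C$, and
$$
\Delta\sim -2K_U,\qquad K_U^2=10-k,\qquad \chi(\O_\Delta)=k-10.
$$
\end{proposition}

\begin{proof}
Start with the form $f_2z^2+2f_3zt+f_4t^2$ on $\O_{\P^2}(-1)\oplus\O_{\P^2}(-2)$.
The projectivization of this bundle is the blow up of $\P^3$ at $O$, with
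exceptional plane $t=0$. The form defines the proper transform of $S$. This
surface cuts out the smooth conic $f_2=0$ on the exceptional plane, so it is
nodal with $k-1$ nodes. The associated conic bundle is birational to $X$, and
its discriminant is $C\sim-2K_{\P^2}$. Now apply Lemma~\ref{lemma:key} $k-1$
times. The last formula is adjunction:
$\chi(\O_\Delta)=-\frac12\Delta\cdot(\Delta+K_U)=-K_U^2$.
\end{proof}

We keep this notation from now on. A \emph{trope} of $S$ is a plane on which $F$
restricts to a square. If a split component of $\Delta$ is mapped to a line in
$\P^2$, then the plane through $O$ over this line has reducible preimage in $X$,
so it is a trope. Quartics with a trope come from cubic threefolds by a
classical construction, cf.~\cite[Example~1.4]{CPS}.

\begin{lemma}
\label{lemma:trope}
Suppose that $S$ has a trope. Then $k\geqslant 6$, and $X$ is rational if and
only if $k>6$.
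\end{lemma}

\begin{proof}
Write $F=g^2+lh$, where $l$, $g$, $h$ have degrees $1$, $2$, $3$. The singular
points of $S$ in the plane $l=0$ are given by $l=g=h=0$. At such a point the
quadratic part of $F$ is $(dg)^2+dl\cdot dh$, so $dl$, $dg$, $dh$ are linearly
independent there. By B\'ezout's theorem there are exactly six such points.

The substitution $w=g+lv$ identifies the open subset $l\neq 0$ of $X$ with the
open subset $l\neq 0$ of the cubic
$$
Y=\{lv^2+2gv-h=0\}\subset\P^4.
$$
This cubic is smooth at the point where $v$ is the only non-zero coordinate. At
any other singular point with $l=0$ we would have $g=h=0$ and
$v^2dl+2v\,dg-dh=0$, which is impossible. So $Y$ is nodal with $k-6$ nodes. If
$k=6$, then $Y$ is irrational by \cite[Theorem~13.12]{CG}. If $k>6$, then the
projection from a node is a birational map $Y\dashrightarrow\P^3$.
\end{proof}

\begin{proposition}
\label{proposition:standard}
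Suppose that $k\leqslant 6$ and $S$ has no trope. Then $\Delta$ is connected,
and the conic bundle $V\to U$ is standard.
\end{proposition}

\begin{proof}
Suppose that $\Delta$ is a disjoint union of two curves, whose images in $\P^2$
have degrees $m$ and $6-m$ with $1\leqslant m\leqslant 3$. At the center of each
blow up their multiplicities add up to two, so their intersection number drops
by at most one. Hence
$$
m(6-m)\leqslant k-1\leqslant 5,
$$
and $m=1$. The first curve is then split by
Corollary~\ref{corollary:parity}(iii), and gives a trope. Thus $\Delta$ is
connected.

If the conic bundle is not standard, then $\Delta$ has a split component. By
Corollary~\ref{corollary:parity}(ii), this component is all of $\Delta$, and it
is a smooth curve of genus $11-k\geqslant 5$. Consider the line bundle
$L=\varrho^*\O_{\P^2}(1)\vert_\Delta$ of degree $6$. By~\eqref{eq:lines}, we
have $f_2\vert_\Delta=r^2$ for some $r\in H^0(\Delta,L)$. The section $r$ does
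not come from a linear form, because $C$ lies on no conic and $f_2$ has rank
three. So $h^0(L)\geqslant 4$, and $L$ is special by Riemann--Roch. Since
$0<\deg L<\deg K_\Delta$, Clifford's theorem shows that $\Delta$ is
hyperelliptic and $|L|$ is composed with the hyperelliptic pencil. This is
impossible, because $\Delta\to C$ is birational.
\end{proof}

\section{Double solids with few nodes}
\label{section:irrational}

In this section we prove Theorem~\ref{theorem:main}. The idea of finding the
canonical model of the discriminant on the anticanonical model of $U$ is taken
from \cite[\S5]{CPS}.

\begin{proposition}
\label{proposition:irrational}
Let $V\to U$ be any standard conic bundle over a rational surface with
$d=K_U^2\geqslant 4$. If its discriminant curve $\Delta$ is connected and
$\Delta\sim-2K_U$, then $V$ is not rational.
\end{proposition}

\begin{proof}
Put $H=-K_U$. For a decomposition $\Delta=A+B$ into two curves, adjunction gives
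\begin{equation}
\label{eq:AB}
A\cdot B=2H\cdot A-A^2=H\cdot A+2\chi(\O_A).
\end{equation}
The number $A\cdot B$ is positive because $\Delta$ is connected, and it is even
by the count of branch points in Corollary~\ref{corollary:parity}(i). Since also
$H\cdot\Delta=2d$, every component $A$ of $\Delta$ has even and non-negative
degree $H\cdot A$. As $\Delta\sim 2H$, it follows that $H$ is nef.

Let $\varphi\colon U\to\P^d$ be the morphism from
Theorem~\ref{theorem:del-Pezzo}. The set $\varphi(\Delta)$ is an intersection of
quadrics. It contains no line, because its components have even degree.
Therefore
\begin{equation}
\label{eq:trisecant}
\text{no three distinct points of $\varphi(\Delta)$ are collinear.}
\end{equation}

A component of $\Delta$ of degree zero is smooth and rational, and meets the
rest of $\Delta$ in two points by~\eqref{eq:AB}. Since $\Delta$ is connected and
has positive degree, these components form disjoint chains. Contract each chain
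to a node, and call the resulting curve $\Gamma$. By
Remark~\ref{remark:bridge}, it carries a Beauville cover with
$\mathrm{Prym}(\widetilde{\Gamma}/\Gamma)\cong
\mathrm{Prym}(\widetilde{\Delta}/\Delta)$.
The dualizing sheaf of $\Gamma$ pulls back to that of $\Delta$. By adjunction
and the vanishing $h^0(K_U)=h^1(K_U)=0$, we get
$$
H^0(\Gamma,\omega_\Gamma)=H^0(\Delta,\omega_\Delta)=H^0(U,\O_U(H)).
$$
So the canonical map $\kappa$ of $\Gamma$ is a morphism onto $\varphi(\Delta)$,
and it is injective away from a finite set.

Let us check condition~(S). Given a decomposition $\Gamma=\Gamma_1\cup\Gamma_2$,
add each contracted chain to one of the two sides that it meets. This gives
$\Delta=A+B$ with $A\cdot B=|\Gamma_1\cap\Gamma_2|$. The numbers
$\alpha=H\cdot A$ and $\beta=H\cdot B$ are positive and even, and
$\alpha+\beta=2d$. By the Hodge index theorem,
$$
A\cdot B=2\alpha-A^2\geqslant 2\alpha-\frac{\alpha^2}{d}=\frac{\alpha\beta}{d}
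\geqslant\frac{2(2d-2)}{d}\geqslant 3.
$$
Since $A\cdot B$ is even, it is at least four.

By Theorems~\ref{theorem:CG} and~\ref{theorem:Shokurov}, it remains to exclude
four possibilities for $\Gamma$. By Riemann--Roch, a general fiber $D$ of a
morphism from a connected nodal curve onto $\P^1$ imposes at most $\deg D-1$
conditions on its canonical system. If $\Gamma$ is hyperelliptic, then $\kappa$
identifies the two points of $D$, which is impossible. If $\Gamma$ is trigonal,
then $\kappa(D)$ consists of three collinear points, contrary
to~\eqref{eq:trisecant}. Suppose that $\Gamma$ is obtained from a hyperelliptic
curve $\Gamma_0$ by gluing two points into a node $N$. The sections of
$\omega_\Gamma$ vanishing at $N$ are the sections of $\omega_{\Gamma_0}$. So the
images of the two points of a general fiber of $\Gamma_0\to\P^1$ are collinear
with $\kappa(N)$, again contrary to~\eqref{eq:trisecant}. Finally, if $\Gamma$
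is a plane quintic, then $\kappa$ is the restriction of the Veronese embedding
$\P^2\hookrightarrow\P^5$. Since $\Gamma$ lies on no quartic, every quadric
through $\kappa(\Gamma)$ contains the Veronese surface. This is impossible,
because $\kappa(\Gamma)$ is an intersection of quadrics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
A smooth quartic double solid is irrational by \cite[Corollary~4.7(b)]{Voisin}.
Let $1\leqslant k\leqslant 6$. If $S$ has a trope, apply
Lemma~\ref{lemma:trope}. Otherwise, by Propositions~\ref{proposition:model}
and~\ref{proposition:standard}, the threefold $X$ is birational to a standard
conic bundle $V\to U$ with connected discriminant $\Delta\sim-2K_U$ and
$K_U^2=10-k\geqslant 4$. It is irrational by
Proposition~\ref{proposition:irrational}.
\end{proof}

\section{Double solids with many nodes}
\label{section:rational}

This section is not needed for Theorem~\ref{theorem:main}. We use the following
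fact: over a field of characteristic zero, a smooth projective geometrically
rational surface with $K^2\geqslant 5$ is rational as soon as it has a rational
point \cite[\S4]{Iskovskikh96}. Applying it to a pencil of lines on the base of
a conic bundle is a classical argument, cf.~\cite{Iskovskikh87}. We return to
the notation of Proposition~\ref{proposition:model}.

\begin{lemma}
\label{lemma:split}
If $k\geqslant 7$ and $\Delta$ has a split component $A$, then $X$ is rational.
\end{lemma}

\begin{proof}
Put $m=\deg\varrho(A)$. If $m=1$, then $S$ has a trope, and
Lemma~\ref{lemma:trope} applies. Let $m\geqslant 2$. Choose a smooth point $p$
of $C$, which we take outside $\varrho(A)$ if $m<6$. The generic line through
$p$ is defined over $\mathbb{K}=\mathbb{C}(\P^1)$ and meets $C$ transversally.
The restriction of $V$ to this line is a smooth surface $\Sigma$ over
$\mathbb{K}$ with function field $\mathbb{C}(X)$. It is a conic bundle with six
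singular geometric fibers, so $K_\Sigma^2=2$. The fiber over $p$ consists of two
lines defined over $\mathbb{K}$, and contains $\mathbb{K}$-points.

One of the two components of the preimage of $A$ in $V$ cuts out on $\Sigma$ a
Galois invariant set of $m$ disjoint $(-1)$-curves. Contract them. If $m<6$,
contract also one of the lines over $p$. The resulting surface has
$K^2\geqslant 5$ and a $\mathbb{K}$-point. So it is rational over $\mathbb{K}$,
and $X$ is rational over $\mathbb{C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:eleven}]
We have $\chi(\O_\Delta)=k-10>0$. Hence some connected component of $\Delta$ has
arithmetic genus zero, that is, it is a tree of smooth rational curves. By
Corollary~\ref{corollary:parity}(i), no component of $\Delta$ meets the rest in
exactly one point. So this tree is a single curve, which is split by
Corollary~\ref{corollary:parity}(iii). Now apply Lemma~\ref{lemma:split}.
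\end{proof}

\end{document}
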